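# Learning arbitrary DFA under the universal distribution by crossing over examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the simple-PAC model (Li, Vitányi 1991), examples are drawn from the Solomonoff–Levin universal distribution **m**. Deterministic finite automata (DFA) were known to be learnable in this model if they have logarithmic Kolmogorov complexity. We remove this restriction: every DFA is learnable under **m** in polynomial time, with a nondeterministic automaton as hypothesis. The algorithm extends to weighted automata, and hence to decision trees and sparse polynomials. We also characterize the model. A class is learnable under **m** if and only if, for every distribution, a small circuit can predict its members from their values on a fixed small set of words. Finally, we show that DNF formulas and nondeterministic automata are not learnable under **m**, assuming local pseudorandom generators of polynomial stretch.

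## 1 Introduction

Learning a DFA from random labelled examples is one of the basic problems of grammatical inference. In the distribution-free PAC model it is cryptographically hard, however the hypothesis is represented [13]. Pitt [19] asked in 1989 whether it becomes feasible under the uniform distribution or some other known simple distribution. For the uniform distribution, Daniely and Vardi [9] gave a negative answer, assuming local pseudorandom generators.

Li and Vitányi [14] proposed to draw examples from the universal distribution **m**, which gives a word of Kolmogorov complexity $K$ the weight $2^{-K}$. It dominates every computable distribution, so a hypothesis that is accurate under **m** is accurate under all of them. They showed that DNF formulas whose terms have logarithmic Kolmogorov complexity are learnable in this model, and Castro and Balcázar [7] did the same for decision lists. For general DFA, the strongest result we know is due to Parekh and Honavar [18]: a $k$-state DFA is learnable under **m** if its canonical description has complexity $O(\log k)$. This covers polynomially many of the $k^{\Theta(k)}$ automata. Unrestricted DNF formulas and DFA are learnable in the PACS model [10, 18, 8], but there the distribution is conditioned on the target, so the examples can spell out its description. These results leave open whether the two full classes are learnable under **m** itself.

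In this paper we answer both questions, positively for DFA and negatively for DNF formulas. For DFA there are two difficulties. First, **m** does not depend on the target, and a polynomial sample need not contain the words that identify a given automaton exactly. We use instead one small set of words that suffices for approximating *all* automata of a given size. Such a set can be found by exhaustive search from a few small integers, so its elements have large weight under **m**. The same holds for their *crossovers*, which join a prefix of one word to a suffix of another.

Second, the labels of the crossovers form an observation table that is in general neither closed nor consistent. Active learners repair such a table by further queries [1, 2, 6], and a passive learner cannot do this. We show that no repair is needed. The table defines a nondeterministic automaton (NFA), and on most words this automaton has a run and all of its runs give the correct answer. A version with linear relations works for weighted automata. Tables built from sampled prefixes and suffixes are familiar from spectral learning [5]; our argument needs no assumption on their rank.

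We then determine which classes are learnable under **m**. They are those that can be learned from non-adaptive membership queries after unbounded preprocessing of the distribution. The closest related setting is that of Medvedev et al. [17], where a helpful training distribution is chosen independently of the target. The characterization yields the lower bound for DNF formulas. Thus **m** reverses the situation of the distribution-free model, where predicting DNF formulas reduces to predicting DFA [20].

As in [13, 9], learning allows any efficiently evaluable hypothesis. We do not obtain a *deterministic* automaton as output. Only the lower bound uses an unproved assumption.

Section 2 fixes notation. Section 3 shows how to predict from crossovers, and Section 4 gives the learning algorithm. Section 5 contains the characterization, Section 6 the lower bound, and Section 7 some open questions.

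## 2 Preliminaries

We work over the alphabet $\{0,1\}$ and write $\Lambda$ for the empty word. For $x=x_1\cdots x_n$, the notations $x_{<i}$, $x_{\le i}$, $x_{\ge i}$ and $x_{>i}$ refer to the corresponding prefixes and suffixes. All integer parameters are positive.

Let $F$ be $\mathbb Q$ or a fixed finite field. A *weighted automaton* of dimension $k$ consists of a row vector $\alpha\in F^k$, matrices $M_0,M_1\in F^{k\times k}$ and a column vector $\beta\in F^k$. For a word $u$, let $M_u$ be the product of the matrices of its letters, and put $\alpha(u)=\alpha M_u$ and $\beta(u)=M_u\beta$. The automaton computes $f(x)=\alpha M_x\beta$, so $f(uv)=\alpha(u)\beta(v)$. We regard a $k$-state DFA as a weighted automaton over $\mathrm{GF}(2)$ in which $\alpha(u)$ is the unit vector of the state reached on $u$. The *size* of an automaton of either kind is the length of its binary encoding, which is at least $k$.

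Let $K(x)$ be the prefix Kolmogorov complexity of $x$, and let $\mathbf m(x)=2^{-K(x)}$. We use three standard facts [16]:

- $\sum_x\mathbf m(x)\le1$.
- $\mathbf m$ is the pointwise limit of a computable nondecreasing sequence of nonnegative rational functions $\mathbf m^{(t)}$.
- Every function with these two properties is at most a constant multiple of $\mathbf m$ (the coding theorem).

A *rational distribution* is a probability distribution with finite support and rational values, given as a table.

**Lemma 1.** *Suppose an algorithm outputs a rational distribution $D_a$ on each tuple $a=(a_1,\dots,a_j)$ on which it halts, where $j$ is fixed. Then there is a constant $c$ such that, for all these $a$ and all $x$,*
$$\mathbf m(x)\ge \frac{D_a(x)}{c\,(a_1\cdots a_j)^2}.$$

*Proof.* Apply the coding theorem to $x\mapsto\sum_a 2^{-j}(a_1\cdots a_j)^{-2}D_a(x)$. ∎

From now on $c$ is an integer that is large enough for our finitely many uses of such bounds. None of the algorithms to which we apply Lemma 1 depends on $c$.

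Let $\mathbf m_n$ be $\mathbf m$ conditioned on $\{0,1\}^n$. Since $\mathbf m(0^n)\ge1/(cn^2)$, every $x\in\{0,1\}^n$ satisfies
$$\mathbf m(x)\le\mathbf m_n(x)\le cn^2\,\mathbf m(x).\tag{1}$$
Other normalizations, such as $2^{-K(x\mid n)}$, differ by factors polynomial in $n$, which do not affect our arguments. Concatenating programs for $w,w'\in\{0,1\}^n$ with a self-delimiting code for $i\in\{0,\dots,n\}$ gives
$$\mathbf m(w_{\le i}w'_{>i})\ge\frac{\mathbf m(w)\,\mathbf m(w')}{cn^2}.\tag{2}$$

Although $\mathbf m$ is not computable, one small integer suffices to approximate it on words of a given length.

**Lemma 2.** *There is an algorithm that maps some triples $(n,q,a)$ to rational distributions $D_{n,q,a}$ on $\{0,1\}^n$, with the following property. For all $n,q$ there is an $a\le q$ such that $D_{n,q,a}$ is defined and*
$$\mathbf m_n(E)\le cn^2\bigl(D_{n,q,a}(E)+1/q\bigr)\qquad\text{for all }E\subseteq\{0,1\}^n.$$

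*Proof.* The algorithm searches for a $t$ with $\mathbf m^{(t)}(\{0,1\}^n)>(a-1)/q$ and outputs the normalized restriction of $\mathbf m^{(t)}$ to $\{0,1\}^n$. For $a=\lceil q\,\mathbf m(\{0,1\}^n)\rceil$ the search succeeds, and less than $1/q$ of the mass is missing. Normalizing does not decrease any value, so $\mathbf m(E)\le D_{n,q,a}(E)+1/q$. Now apply (1). ∎

A *class* $\mathcal C$ is a polynomial-time decidable set of representations of functions on words, together with a polynomial-time evaluation algorithm. Let $\mathcal C_{n,s}$ be the set of functions on $\{0,1\}^n$ that have a representation of at most $s$ bits. Then $|\mathcal C_{n,s}|<2^{s+1}$.

We call $\mathcal C$ *learnable under* **m** if there is a randomized algorithm with the following behavior. It receives $n,s,\varepsilon,\delta$ and independent examples $(x,f(x))$, where $x\sim\mathbf m_n$ and $f\in\mathcal C_{n,s}$ is arbitrary. It runs in time polynomial in $n,s,1/\varepsilon,1/\delta$. With probability at least $1-\delta$, it outputs a circuit $h$ with $\mathbf m_n(h\ne f)\le\varepsilon$.

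## 3 Prediction from crossovers

This section does not involve **m**. Fix an automaton of dimension $k$ that computes $f$, and a nonempty set $W\subseteq\{0,1\}^n$. The *crossovers* of $W$ are
$$\mathrm{Cross}(W)=\{w_{\le i}w'_{>i}: w,w'\in W,\ 0\le i\le n\}.$$
For a word $u$ of length $i\le n$, define
$$\mathrm{row}(u)=\bigl(f(uw_{>i})\bigr)_{w\in W}\in F^W.$$
The values of $f$ on $\mathrm{Cross}(W)$ determine the rows of all prefixes of words in $W$. The two hypotheses below use only these rows.

**Deterministic automata.** If the target is a DFA, we define an NFA $\mathcal A_W$. Its states are the pairs $(i,\mathrm{row}(w_{\le i}))$ for $w\in W$ and $0\le i\le n$. For each $w\in W$ and $1\le i\le n$ it has the transition
$$(i-1,\mathrm{row}(w_{<i}))\xrightarrow{\,w_i\,}(i,\mathrm{row}(w_{\le i})).$$
The initial state is $(0,\mathrm{row}(\Lambda))$, and the state $(n,(1,\dots,1))$ is accepting if it is present. The row of a word depends only on its length and the target state it reaches. Hence $\mathcal A_W$ has at most $k(n+1)$ states.

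**Example 3.** Let the target accept only $001$, and let $W=\{000,100,011\}$. The prefixes $0$ and $1$ have the same row, because neither of the suffixes $00$ and $11$ separates them. The suffix $1$ does separate $00$ from $10$. So $\mathcal A_W$ has a state with two $0$-successors.

**Weighted automata.** In general we replace the transitions by their linear span. For $1\le i\le n$ and a letter $b$, let
$$R_{i,b}=\operatorname{span}\{(\mathrm{row}(w_{<i}),\mathrm{row}(w_{\le i})): w\in W,\ w_i=b\}.$$
A *linear run* on $x$ is a sequence $r_0,\dots,r_n\in F^W$ with $r_0=\mathrm{row}(\Lambda)$ and $(r_{i-1},r_i)\in R_{i,x_i}$ for all $i$. Rows of words of length $n$ are constant vectors, so all entries of $r_n$ are equal. We call this entry the *value* of the run.

The linear runs on $x$ are the solutions of a linear system. Let $h_W(x)$ be the value of the run found by Gaussian elimination, or $0$ if there is none. It is computable in polynomial time from $x$ and the labelled crossovers.

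Both hypotheses are correct on the following words. We say that $W$ *covers* $x\in\{0,1\}^n$ if, for all $1\le i\le n$,

- **(C1)** $\alpha(x_{<i})\in\operatorname{span}\{\alpha(w_{<i}):w\in W,\ w_i=x_i\}$, and
- **(C2)** $\beta(x_{\ge i})\in\operatorname{span}\{\beta(w_{\ge i}):w\in W\}$.

This notion depends on the target and is used only in the analysis. If $W$ covers $x$, then so does every superset of $W$.

**Lemma 4.** *If $W$ covers $x$, then $h_W(x)=f(x)$. If moreover the target is a DFA, then $\mathcal A_W$ accepts $x$ if and only if $f(x)=1$.*

*Proof.* Define linear maps $H_i:F^k\to F^W$ by $H_i(z)=(z\beta(w_{>i}))_{w\in W}$, so that $\mathrm{row}(u)=H_{|u|}(\alpha(u))$. Let $E_i$ be the span in (C1). By linearity,
$$R_{i,x_i}=\{(H_{i-1}(z),\,H_i(zM_{x_i})):z\in E_i\}.\tag{3}$$
By (C1) we may take $z=\alpha(x_{<i})$. Hence $r_i=\mathrm{row}(x_{\le i})$ defines a linear run on $x$.

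Now consider any linear run $r_0,\dots,r_n$ on $x$. Let $z_i\in E_i$ witness its $i$-th step in (3), and put $y_0=\alpha$ and $y_i=z_iM_{x_i}$. Then
$$H_{i-1}(y_{i-1})=r_{i-1}=H_{i-1}(z_i).$$
So $y_{i-1}-z_i$ annihilates $\beta(w_{\ge i})$ for every $w\in W$. By (C2) it also annihilates $\beta(x_{\ge i})$, which gives
$$y_{i-1}\,\beta(x_{\ge i})=z_i\,\beta(x_{\ge i})=y_i\,\beta(x_{>i}).$$
Chaining these equalities yields $f(x)=y_n\beta$. This is the value of the run, since $r_n=H_n(y_n)$.

For a DFA, the vectors in (C1) are unit vectors. Thus, for each $i$, some $w\in W$ has $w_i=x_i$ and reaches the same state as $x$ after $i-1$ letters. It follows that the rows of the prefixes of $x$ form a run of $\mathcal A_W$. Every run of $\mathcal A_W$ on $x$ is a linear run, so it is accepting exactly if $f(x)=1$. ∎

One small set covers most words for all targets at once.

**Lemma 5.** *For all $n,s,q$ and every distribution $D$ on $\{0,1\}^n$, there is a nonempty set $W$ of at most $20n^2s^2q$ words with the following property. For every automaton of size at most $s$, the words not covered by $W$ have $D$-measure at most $1/q$.*

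*Proof.* Build $W$ from $3ns+1$ batches, each consisting of $5nsq$ independent draws from $D$. Fix an automaton. Conditions (C1) and (C2) involve $3n$ spans in total, whose dimensions sum to at most $3ns$. Adding an uncovered word increases this sum.

Call a batch *bad* if the words uncovered before it have measure greater than $1/q$ and the batch contains none of them. Each batch is bad with probability at most $e^{-5ns}$. Suppose no batch is bad and the final uncovered measure exceeds $1/q$. Then each of the $3ns+1$ batches increases the sum of dimensions, which is impossible.

There are fewer than $2^{s+1}$ automata of size at most $s$. So $W$ fails for one of them with probability at most $2^{s+1}(3ns+1)e^{-5ns}<1$. ∎

## 4 Passive learning

The learner cannot compute the set of Lemma 5 for $\mathbf m_n$. However, any superset serves equally well, provided that the labels of its crossovers are known. The learner therefore takes all words that are frequent in its sample. It uses the parameters
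$$q=\Bigl\lceil\frac{2cn^2}{\varepsilon}\Bigr\rceil,\qquad \theta=\frac1{20c\,n^4s^4q^5},\qquad \gamma=\frac{\theta^2}{32c^3n^6}.$$

> **Algorithm 1: Crossover**
>
> **Input:** $n,s,\varepsilon,\delta$ and access to labelled examples from $\mathbf m_n$.
>
> 1. Draw $\lceil(n+\ln(2/\delta))/\gamma^2\rceil$ examples.
> 2. Let $W$ be the set of words with relative frequency at least $\theta/2$.
> 3. If $W$ is empty or some word of $\mathrm{Cross}(W)$ is missing from the sample, return the constant $0$.
> 4. Return $h_W$, or $\mathcal A_W$ if the target class is that of DFA.

**Theorem 6.** *DFA, and weighted automata over $\mathbb Q$ or a fixed finite field, are learnable under* **m***. For a target DFA with $k$ states, the hypothesis is an NFA with at most $k(n+1)$ states.*

*Proof.* The algorithm runs in polynomial time, since $1/\gamma$ is polynomial and $|W|\le2/\theta$. By Hoeffding's inequality and a union bound over $\{0,1\}^n$, with probability at least $1-\delta$ the relative frequency of every word $x$ is within $\gamma$ of $\mathbf m_n(x)$. Assume that this holds, and note that $\gamma\le\theta/4$.

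Let $a\le q$ be as in Lemma 2, and put $D=D_{n,q,a}$. Let $W_0$ be the lexicographically first set satisfying Lemma 5 for $D$. The property in that lemma is decidable for rational distributions, so $W_0$ is computable from $(n,s,q,a)$. Applying Lemma 1 to the uniform distribution on $W_0$ gives, for every $w\in W_0$,
$$\mathbf m_n(w)\ge\mathbf m(w)\ge\frac1{20n^2s^2q\cdot c\,(nsqa)^2}\ge\theta.$$
Hence $W_0\subseteq W$.

Every $w\in W$ has $\mathbf m_n(w)\ge\theta/4$, and so $\mathbf m(w)\ge\theta/(4cn^2)$ by (1). By (1) and (2), every crossover of $W$ has probability at least $\theta^2/(16c^3n^6)=2\gamma$. It therefore occurs in the sample, and the algorithm reaches Step 4.

By Lemma 4, the hypothesis can err only on words that $W$ does not cover. These are not covered by $W_0$ either, so they have $D$-measure at most $1/q$. By Lemma 2, their $\mathbf m_n$-measure is at most $2cn^2/q\le\varepsilon$. ∎

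The theorem extends to **m** conditioned on words of length *at most* $n$. Each length then has probability $\Omega(1/n^2)$ and can be learned separately.

By Lemma 1, the hypothesis also has error $O(n^2\varepsilon)$ under every rational distribution on $\{0,1\}^n$ that is computable from $n$. In particular, examples from **m** suffice to predict a DFA under the uniform distribution. Uniform examples do not suffice, under the assumption of [9].

As in the query setting [6], several other classes are covered through their representation by weighted automata.

**Corollary 7.** *Unambiguous automata, decision trees, DNF formulas with pairwise disjoint terms, and polynomials over $\mathrm{GF}(2)$ given as sums of monomials are learnable under* **m***.*

*Proof.* Counting accepting runs turns an unambiguous automaton into a weighted automaton for the same function. Members of the other classes are sums of polynomially many conjunctions of literals. A conjunction has a weighted automaton of dimension $n+1$, and dimensions add under sums. ∎

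## 5 Non-adaptive queries

The proof of Theorem 6 uses **m** as a source of answers to queries that are fixed before the target is chosen. We now show that this, together with advice, describes the power of **m** exactly.

**Definition 8.** Let $D$ be a distribution on $\{0,1\}^n$. A *$(D,\eta)$-scheme* for $\mathcal C_{n,s}$ consists of a nonempty list $Q$ of words of length $n$ and a circuit $P$ such that, for every $f\in\mathcal C_{n,s}$,
$$\Pr_{x\sim D}\bigl[P\bigl((f(u))_{u\in Q},\,x\bigr)\ne f(x)\bigr]\le\eta.$$
Its *size* is the length of the binary encoding of $(Q,P)$. The class $\mathcal C$ has *small schemes* if there is a polynomial $p$ such that, for all $n,s,q$ and all $D$, there is a $(D,1/q)$-scheme of size at most $p(n,s,q)$.

The scheme may depend on $D$ in an arbitrary way. Lemmas 4 and 5 give small schemes for automata, with $Q=\mathrm{Cross}(W)$.

**Theorem 9.** *A class is learnable under* **m** *if and only if it has small schemes.*

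*Proof (sketch).* A learner yields a scheme for $\mathbf m_n$ once its unlabelled sample and its coins are fixed. If some distribution had no small scheme, the first such distribution would have a short description. It would then be dominated by $\mathbf m_n$, which gives a contradiction.

Conversely, the first small scheme for $D_{n,q,a}$ has a short description. Its queries therefore occur in the sample, and so do the symbols of a Reed–Solomon encoding of the scheme. The learner recovers the scheme by list decoding. The full proof is in Appendix A. ∎

## 6 DNF formulas

If $\mathrm{NP}\subseteq\mathrm{P/poly}$, then every class has small schemes: take $O(sq)$ suitable words for $Q$, and let $P$ search for a consistent representation. A lower bound thus needs a hardness assumption. We use a standard one, the existence of local pseudorandom generators with polynomial stretch (see [12] and the discussion in [9]).

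**Assumption 10.** There are constants $d$ and $0<\tau\le1$ and maps $G_\lambda:\{0,1\}^\lambda\to\{0,1\}^{\lceil\lambda^{1+\tau}\rceil}$ such that each output bit depends on at most $d$ input bits. Every family of polynomial-size circuits has negligible advantage in distinguishing the output of $G_\lambda$ on a uniform seed from a uniform string.

**Theorem 11.** *Under Assumption 10, neither DNF formulas nor NFA are learnable under* **m***.*

The proof combines Theorem 9 with three known devices. These are the tree construction of Goldreich, Goldwasser and Micali [11], the encoding of local predicates by terms from [9], and the terms that check a computation from [3]. Pseudorandom functions based on local generators were also used for hardness of learning in [4].

*Proof.* A DNF formula with $t$ terms has an NFA with at most $t(n+1)$ states, so it suffices to treat DNF formulas. Suppose they are learnable. By Theorem 9 they have small schemes. Hence there is a constant $g$ such that, for large $\lambda$ and $n,s\le\lambda^3$, every distribution has a scheme of error $1/4$ and size at most $\lambda^g$. Fix an integer $\ell$ with $\ell\tau>g+1$.

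*A pseudorandom table.* Let $b$ be the largest power of two with $b\le\lambda^\tau$. Split the first $b\lambda$ output bits of $G_\lambda$ into maps $G^1,\dots,G^b$ from $\{0,1\}^\lambda$ to itself. For a seed $z$ and an index $i=(i_1,\dots,i_\ell)\in\{1,\dots,b\}^\ell$, let $T_z(i)$ be the first bit of
$$G^{i_\ell}(\cdots G^{i_1}(z)\cdots).$$
The table $T_z$ has $b^\ell$ entries. This is polynomial in $\lambda$, and at least $\lambda^{g+1}$ for large $\lambda$.

For uniform $z$ the table is pseudorandom. To see this, replace the generator outputs at the polynomially many inner nodes of the tree by uniform strings, one at a time from the root. Consecutive hybrids differ in a single application of $G_\lambda$ to a uniform seed.

*The formula.* Put $L=d^\ell$, a constant. Unfolding the definition gives
$$T_z(i)=\pi(z_{e_1},\dots,z_{e_L}),$$
where the positions $e_1,\dots,e_L$ and the predicate $\pi$ depend on $i$ but not on $z$. They are obtained from $i$ by constantly many lookups in the description of $G^1,\dots,G^b$, which has at most $\lambda^2$ entries of $O(\log\lambda)$ bits. So there is a circuit $\Gamma$ with $O(\lambda^2\log\lambda)$ gates of fan-in at most two that computes from $i$ the bits
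$$\pi_v=\pi(v)\quad(v\in\{0,1\}^L),\qquad y_{j,e}=[e_j=e]\quad(j\le L,\ e\le\lambda).$$
Since $b$ is a power of two, the inputs of $\Gamma$ correspond exactly to the indices $i$.

Take one variable for each input bit and each gate of $\Gamma$. Let $\mathrm{enc}(i)$ be the assignment given by the computation on $i$. The formula $\varphi_z$ has two kinds of terms:

- For each gate, a term for each assignment to the gate and its inputs that violates the gate's operation.
- For each $v\in\{0,1\}^L$, the term
$$\pi_v\wedge\bigwedge_{j\le L}\ \bigwedge_{e:\,z_e\ne v_j}\neg y_{j,e}.$$

An assignment that is not an encoding satisfies a term of the first kind, whatever $z$ is. On $\mathrm{enc}(i)$ these terms are false, and the term for $v$ is true exactly if $\pi(v)=1$ and $v=(z_{e_1},\dots,z_{e_L})$. Hence $\varphi_z(\mathrm{enc}(i))=T_z(i)$. For large $\lambda$, both the number of variables and the size of $\varphi_z$ are at most $\lambda^3$.

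*The distinguisher.* Let $D$ be uniform on the encodings, and let $(Q,P)$ be a $(D,1/4)$-scheme of size at most $\lambda^g$ for $s=\lambda^3$. Given a table $T$, answer each query of the form $\mathrm{enc}(i)$ by $T(i)$ and every other query by $1$. Accept if $P$, with these answers, predicts at least three quarters of the entries of $T$. This test is a circuit of polynomial size, and it accepts every $T_z$.

There are at most $2^{\lambda^g}$ answer vectors, and thus at most that many predicted tables. By Hoeffding's inequality, a uniform $T$ is accepted with probability at most
$$2^{\lambda^g}\exp(-\lambda^{g+1}/8),$$
which tends to $0$. This contradicts the pseudorandomness of $T_z$. ∎

## 7 Conclusion

DFA and weighted automata are learnable in polynomial time under the universal distribution, with no restriction on their Kolmogorov complexity. The reason is that one round of crossover queries suffices for prediction, and **m** answers these queries without being asked. In general, learnability under **m** coincides with the existence of small non-adaptive schemes. This rules out DNF formulas and NFA if local pseudorandom generators of polynomial stretch exist.

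It remains open whether DFA can be learned under **m** in polynomial time with DFA as hypotheses. Our analysis also uses exhaustive search to show that a good set of words has a short description. It would be interesting to know what remains true for time-bounded versions of the universal distribution.

## A Non-adaptive queries: Full proof of Theorem 9

Both directions use the following selection step. Suppose one of $J$ hypotheses has error at most $\eta/2$. By Hoeffding's inequality, $O(\eta^{-2}\log(2J/\delta))$ fresh examples estimate all $J$ errors within $\eta/4$, except with probability $\delta$. The empirically best hypothesis then has error at most $\eta$.

### A.1 From a learner to small schemes

We first construct $(\mathbf m_n,1/q)$-schemes of size at most $p_0(n,s,q)$, for a polynomial $p_0$. Run the learner $s+3$ times independently, with error $1/(2q)$ and confidence $1/2$. Then apply the selection step with $\eta=1/q$ and failure probability $2^{-s-3}$.

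For each fixed target, the result has error greater than $1/q$ with probability at most $2^{-s-2}$. The unlabelled examples and the coins are independent of the target, and there are fewer than $2^{s+1}$ targets. So one choice of examples and coins works for all of them. Let $Q$ be these examples, and let $P$ simulate the procedure and evaluate its output.

To pass to arbitrary distributions, we use the first-counterexample argument of [15]. Call $D$ *hard* for $(n,s,q,t)$ if there is no $(D,1/q)$-scheme for $\mathcal C_{n,s}$ of size at most $2^t$. This says that each of finitely many candidates has error strictly greater than $1/q$ on some target. Hardness is therefore an open condition, and it is decidable for rational $D$. If a hard distribution exists, exhaustive search computes a rational hard distribution $D^*$ from $(n,s,q,t)$.

By Lemma 1 and (1), we have $D^*\le c(nsqt)^2\,\mathbf m_n$ pointwise. A scheme for $\mathbf m_n$ with error $1/(cq(nsqt)^2)$ is thus a $(D^*,1/q)$-scheme. Since $D^*$ is hard,
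$$2^t<p_0\bigl(n,s,cq(nsqt)^2\bigr)\le(2nsqt)^{\kappa}\tag{4}$$
for a constant $\kappa$.

Choose a constant $C\ge2\kappa$ such that $t^\kappa\le2^{t/2}$ for all $t\ge C$. For $t=\lceil C\log_2(2nsq)\rceil$, the right-hand side of (4) is at most $2^t$. So no distribution is hard for this $t$, and every distribution has a scheme of size at most $2(2nsq)^C$.

### A.2 From small schemes to a learner

We use Sudan's list-decoding theorem [21] in the following form. Given $M\ge k$ distinct points in the plane over a finite field, one can list all polynomials of degree at most $k$ whose graph contains at least $3\sqrt{kM}$ of the points. The running time is polynomial in $M$ and the size of the field. Points may share their first coordinate.

Let $p$ bound the size of the schemes, and assume without loss of generality that it has positive integer coefficients. Given $n,s,\varepsilon$, put
$$q=\lceil4cn^2/\varepsilon\rceil,\qquad k=p(n,s,q)+1,\qquad B=c\,(nsq^2)^2.$$
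Let $t$ be the least positive integer with $2^t\ge18kBt^2$. Then $2^t$ is polynomial in $n,s,1/\varepsilon$.

If $n<2t$, then $2^n$ is polynomial, and every word has probability at least $2^{-n}/(cn^2)$ by Lemma 1. A polynomial sample then contains the whole table of $f$ with probability at least $1-\delta$. So assume $n\ge2t$.

Let $a\le q$ be as in Lemma 2. Let $(Q,P)$ be the first $(D_{n,q,a},1/q)$-scheme of size at most $p(n,s,q)$. It is computable from $(n,s,q,a)$, and by Lemma 2 its error under $\mathbf m_n$ is at most $\varepsilon/2$.

Pad the encoding of the scheme to $k$ bits by a string $10\cdots0$. Use these bits as the coefficients of a polynomial $\psi$ of degree less than $k$ over $\mathrm{GF}(2^t)$, where the field is defined by the first irreducible polynomial of degree $t$. For each field element $j$, let $u_j$ be the word of length $n$ consisting of $j$, then $\psi(j)$, then zeros.

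Apply Lemma 1 to the uniform distribution on the $2^t$ words $u_j$, which is computable from $(n,s,q,a,t)$, and to the uniform distribution on $Q$. This gives
$$\mathbf m_n(u_j)\ge\theta:=\frac1{2^tBt^2},\qquad \mathbf m_n(u)\ge\frac1{kB}\ge\theta\quad(u\in Q).$$

The learner draws a polynomial sample so that, with probability at least $1-\delta/2$, all relative frequencies are within $\theta/2$ of the true probabilities. Assume that this holds. The learner keeps the words of frequency at least $\theta/2$. There are at most $2/\theta$ of them, and they include all $u_j$ and all of $Q$.

Reading the first $2t$ bits of each kept word as a pair of field elements yields $M$ distinct points, where
$$k\le2^t\le M\le2^{t+1}Bt^2.$$
The graph of $\psi$ contains $2^t$ of these points, and $2^t\ge3\sqrt{kM}$ by the choice of $t$. Hence Sudan's algorithm returns a list that contains $\psi$.

For each listed polynomial that encodes a pair $(Q',P')$ with all of $Q'$ in the sample, the learner forms the hypothesis $x\mapsto P'((f(u))_{u\in Q'},x)$. One of these polynomially many hypotheses has error at most $\varepsilon/2$. The selection step, with failure probability $\delta/2$, returns a hypothesis of error at most $\varepsilon$. ∎
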